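\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ra}{\rightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cores}{\operatorname{cores}}

\title[Every admissible pattern of indices]{There are genus one curves with every admissible pattern of indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

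\begin{document}

\begin{abstract}
Every pair $P \mid I \mid P^2$ is known to occur as the period and index of a torsor under any elliptic curve over any number field. We prescribe the indices of all elements of a finite subgroup of the Weil-Ch\^atelet group at once. Two elementary divisibilities are necessary, and we show that they are sufficient as soon as the Mordell-Weil rank is large. For almost all primes $p$ we determine which sequences $I(\eta), I(p\eta), I(p^2\eta),\ldots$ occur on a given elliptic curve over a number field, and over $\Q$ we solve the corresponding problem for every finite abelian $p$-group. In both cases the answer depends only on the rank. Every admissible pattern occurs over a fixed number field if and only if the ranks of elliptic curves over that field are unbounded.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $E/K$ be an elliptic curve, and let $\eta \in H^1(K,E)$ be the class of a genus one curve $C$. The \emph{period} $P(\eta)$ is the order of $\eta$, and the \emph{index} $I(\eta)$ is the least positive degree of a $K$-rational divisor on $C$. One always has $P \mid I \mid P^2$. We write
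\[ D(\eta) = I(\eta)/P(\eta). \]
Throughout, all periods and all orders of finite groups $H$ are assumed prime to the characteristic of $K$.

\medskip\noindent
Lang and Tate \cite{LT} asked whether every positive integer is the index of a genus one curve over $\Q$. Stein \cite{Stein} obtained the integers not divisible by $8$, and Clark \cite{Clark} obtained every integer over every number field. Clark and Sharif \cite{CS} found, on any elliptic curve over a global field, infinite sets of classes whose differences all have period $P$ and index $P^2$. Sharif \cite{Sharif} then showed that every pair $P \mid I \mid P^2$ occurs on every such curve, and Clark and Lacy \cite{CL} found curves of every index over every infinite, finitely generated field.

Sharif's theorem settles the question for a single class. But $C$ comes with the genus one curves $\Pic^k C$, of classes $k\eta$, and more generally one may add torsors under $E$. We ask which functions occur as the index on a finite subgroup of $H^1(K,E)$. For the multiples of a Brauer class, the analogous question was studied by Schofield and Van den Bergh \cite{SV}.

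\medskip\noindent
Let $H$ be a finite abelian group. A function $D: H \ra \Z_{>0}$ is \emph{realized on $E/K$} if there is an injective homomorphism $\iota: H \ra H^1(K,E)$ with $I(\iota x) = \ord(x)D(x)$ for all $x$. It is \emph{admissible} if $D(0) = 1$ and
\[ D(kx) \mid D(x) \mid k\,D(kx) \qquad (x \in H,\ k \geq 1). \]
Over any field, a realized function is admissible (Lemma \ref{multiples}). Our first result says that there are no other universal relations among indices.

\begin{thm}\label{large}
Let $E/K$ be an elliptic curve over a global field and $H$ a finite abelian group. If $\rank E(K) \geq 10 \cdot \#H$, then every admissible function on $H$ is realized on $E/K$.
\end{thm}

\noindent
Some hypothesis on the rank is needed, already for cyclic groups. An admissible function on $\Z/p^a\Z$ is given by $D(p^i) = p^{d_i}$, where
\[ d_0 \geq d_1 \geq \cdots \geq d_a = 0, \qquad d_i - d_{i+1} \leq 1 . \]
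We call this an \emph{admissible sequence}. To realize it is to find $\eta$ of period $p^a$ with $I(p^i\eta) = p^{a-i+d_i}$ for all $i$. A \emph{break} of the sequence is an integer $k$ with $0<k<a$ and $d_{k-1} = d_k > d_{k+1}$.

\begin{thm}\label{cyclic}
Let $E/K$ be an elliptic curve over a global field, and consider admissible sequences $(d_0,\ldots,d_a)$ for a prime $p$. \\
a) If a sequence is realized on $E/K$, then $E(K)$ surjects onto $\bigoplus_k \Z/p^k\Z$, the sum being over its breaks. \\
b) Every sequence without breaks is realized on $E/K$. \\
c) Suppose $K$ is a number field. There are integers $e_p \geq 0$, depending on $E/K$ and zero for almost all $p$, such that every sequence with at most $\rank E(K)$ breaks, all of them $\leq a - e_p$, is realized on $E/K$.

In particular, over a number field and for almost all $p$, an admissible sequence is realized if and only if it has at most $\rank E(K)$ breaks.
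\end{thm}

\noindent
The sequences without breaks are those of the form $d_i = \max(d-i,0)$. Thus b) contains Sharif's theorem, and its case $d=0$ contains the main theorem of \cite{Clark}. The first new case is $(1,1,0)$: a curve of period $p^2$ and index $p^3$ whose $p$th multiple has index $p^2$. For almost all $p$, such a torsor exists exactly when $E(K)$ is infinite. More generally, over a number field and for any $p$ with $E(K)[p]=0$, the rank of $E(K)$ is the largest number of breaks of a class of $p$-power period.

\medskip\noindent
Over $\Q$ we can treat all finite $p$-groups. In Section 2 we attach a function $D_{\QQ}$ on $H$ to each system $\QQ$ of quadratic expressions, which we call forms. The definition is finite algebra and involves no arithmetic.

\begin{thm}\label{rational}
Let $E/\Q$ be an elliptic curve of rank $\rho$. For almost all $p$ and every finite abelian $p$-group $H$, the functions on $H$ realized on $E/\Q$ are exactly the functions $D_{\QQ}$, where $\QQ$ is a system of forms of length at most two in $\rho$ variables.
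\end{thm}

\noindent
Letting the curve or the field vary, we get the following.

\begin{cor}\label{fields}
a) Given an elliptic curve over a number field, every admissible function is realized on it over some finite extension. \\
b) Over an infinite, finitely generated field of positive characteristic, every admissible function is realized on some elliptic curve. \\
c) For a number field $K$ and a prime $p$, the following are equivalent:
\begin{itemize}
\item[(i)] every admissible function is realized on some elliptic curve over $K$;
\item[(ii)] every admissible sequence for $p$ is realized on some elliptic curve over $K$;
\item[(iii)] the ranks of elliptic curves over $K$ are unbounded.
\end{itemize}
\end{cor}

\noindent
In all of these existence statements, for $H \neq 0$, we obtain infinitely many realizations. No finiteness of Shafarevich-Tate groups is used.

The proofs owe a good deal to earlier work. Indices are computed with O'Neil's obstruction map \cite{ONeil}. Classes are built by corestriction from a division field, as in \cite{CS} and \cite{Sharif}. One place is left uncontrolled and is handled by the reciprocity law, which is the idea behind the Kolyvagin set of \cite{Clark}. Shang and Niu \cite{SN} recently used a rational torsion point to cancel part of an obstruction, for certain curves of period $8$. Antieau, Auel and Scavia \cite{AAS} prescribe the obstruction of a single class under a hypothesis on the Galois image. What we add is simultaneous control of the obstruction on a whole subgroup and of its pairing with the whole Mordell-Weil group.

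\medskip\noindent
Section 2 recalls the obstruction map and defines systems of forms. Section 3 constructs torsors from such systems. Section 4 proves the results above, and Section 5 says what is left open.

\section{Systems of forms}
\noindent
Let $E$ be an elliptic curve over any field $K$, and let $\delta_n: E(K) \ra H^1(K,E[n])$ be the Kummer map. The obstruction map
\[ \Delta_n : H^1(K,E[n]) \ra \Br(K)[n] \]
commutes with field extension and has the following properties; see \cite[\S\S 4--5]{ONeil} and \cite[\S\S 2.2--2.4]{CS}.

\smallskip\noindent
(O1) $\Delta_n$ is a quadratic form which vanishes on $\delta_nE(K)$. Its bilinear form
\[ \langle \xi,\xi'\rangle_n = \Delta_n(\xi+\xi') - \Delta_n(\xi) - \Delta_n(\xi') \]
is, up to a fixed sign, the cup product given by the Weil pairing. In particular $\langle \xi,\delta_n z\rangle_n$ is the Tate pairing of $z$ with the image of $\xi$ in $H^1(K,E)$.

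\smallskip\noindent
(O2) If $n \mid kn'$ and $k_*$ is induced by $k: E[n] \ra E[n']$, then
\[ \Delta_{n'}(k_*\xi) = (k^2n'/n)\,\Delta_n(\xi). \]
The cases $k=1$ and $n = kn'$ are in \cite[\S 2.3]{CS}. The general case follows from them and (O1) by factoring through $E[\gcd(n,n')]$.

\smallskip\noindent
(O3) If $\eta$ has period $n$ and $\xi \in H^1(K,E[n])$ lifts $\eta$, then $D(\eta)$ is the order of $\alpha = \Delta_n(\xi)$ modulo the subgroup $B = \langle \xi,\delta_nE(K)\rangle_n$ of $\Br(K)$.

\begin{lemma}\label{multiples}
In the notation of (O3), if $k \mid n$ then $D(k\eta)$ is the order of $k\alpha$ modulo $kB$. Every realized function is admissible.
\end{lemma}
\begin{proof}
The class $k_*\xi \in H^1(K,E[n/k])$ lifts $k\eta$, and $k_*\delta_n = \delta_{n/k}$. So (O2) gives $\Delta_{n/k}(k_*\xi + \delta_{n/k}z) = k\Delta_n(\xi+\delta_nz)$, and the first claim follows from (O3). It implies $D(k\eta) \mid D(\eta) \mid kD(k\eta)$. For arbitrary $k$, the classes $k\eta$ and $\gcd(k,n)\eta$ have the same order and the same splitting fields, hence the same $D$.
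\end{proof}

\noindent
If $D$ is admissible, then $D(x) \mid \ord(x)$, and $D(x)$ depends only on the subgroup generated by $x$. Taking $k$ to be the prime-to-$p$ part of $\ord(x)$, we see that the $p$-part of $D(x)$ is $D(x_p)$, where $x_p$ is the $p$-primary component of $x$. The index is also multiplicative over primary components \cite[Prop. 2.5]{Stein}. So to realize $D$ it is enough to realize its restriction to each Sylow subgroup of $H$.

\medskip\noindent
Put $H^{\vee} = \Hom(H,\Q/\Z)$. For $b \in H^{\vee}$ and $x \in H$, define $b[x] \in \Z/\ord(x)\Z$ by $b(x) = b[x]/\ord(x)$. A \emph{form in $s$ variables} is an element of the finite group
\[ \Phi(H) = \Sym^2(H^{\vee}) \oplus \bigl(H^{\vee} \otimes \Hom(\Z^s,\Z)\bigr). \]
Every form can be written as
\[ Q = \sum_{i=1}^t a_i(b_i+\ell_i), \qquad a_i,b_i \in H^{\vee}, \quad \ell_i \in \Hom(\Z^s,\Z), \]
and the least possible $t$ is its \emph{length}. For $x \in H$, $m \in \Z$ and $z \in \Z^s$, put
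\[ Q(x;m,z) = \sum_{i=1}^t \bigl(m\,b_i[x] + \ell_i(z)\bigr)\,a_i(x) \in \Q/\Z. \]
This is well defined, because $b[x]a(x)$ is symmetric and bilinear in $a$ and $b$. A \emph{system} is a subset $\QQ \subset \Phi(H)$. We let $D_{\QQ}(x)$ be the least $m \geq 1$ for which there is a $z \in \Z^s$ with
\[ Q(x;m,z) = 0 \quad \text{for all } Q \in \QQ. \]
The integers $m$ admitting such a $z$ form a subgroup of $\Z$ containing $\ord(x)$. The definition imitates (O3): each form plays the part of a local invariant, and $z$ that of a rational point.

\section{From forms to torsors}
\noindent
In this section $K$ is a global field, $n>1$ is a power of a prime $p$, and $L/K$ is a finite Galois extension. Only Corollary \ref{fields}b) needs $L \neq K$. Put $M = L(E[n])$ if $p$ is odd and $M = L(E[2n])$ if $p=2$. We write $G_M$ for the absolute Galois group of $M$, and likewise for other fields.

Fix a basis $T_1,T_2$ of $E[n]$. Using the root of unity $e_n(T_1,T_2) \in M$, we identify $\mu_n$ with $\Z/n\Z$ over $M$, and the Weil pairing with $\det: E[n] \times E[n] \ra \Z/n\Z$. For $\sigma \in G_M$ define
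\[ c_{\sigma}: E(L) \ra E[n], \qquad c_{\sigma}(z) = \sigma z' - z', \quad \text{where } nz' = z. \]
This is a homomorphism in $z$ and in $\sigma$. We drop the subscript $n$ from $\delta_n$, and write $\Delta_v \in \Z/n\Z$ for the local invariant of $\Delta_n$ at $v$, identifying $\frac1n\Z/\Z$ with $\Z/n\Z$.

Let $\Sigma_0$ be any finite set of places of $K$ which contains the archimedean places, those dividing $p$, those of bad reduction for $E$, and those ramified in $M$. For $v \notin \Sigma_0$, the group $\delta E(K_v)$ is the unramified subgroup of $H^1(K_v,E[n])$; see \cite[I.3.8]{Milne}. By (O1), $\Delta_v$ vanishes on unramified classes at such places.

\begin{lemma}\label{local}
Let $\sigma \in G_M$ and $\epsilon = \pm 1$. There are infinitely many $v \notin \Sigma_0$, split completely in $M$, with the following property. For a suitable extension of $v$ to $K^{\rm sep}$ there are characters $\psi_v,\theta_v: G_{K_v} \ra \Z/n\Z$ such that
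\begin{equation}\label{localform}
\Delta_v(\psi_v \otimes S + \theta_v \otimes S' + \delta z) = \epsilon\det\bigl(S,\,S' + c_{\sigma}(z)\bigr)
\end{equation}
for all $S,S' \in E[n]$ and $z \in E(L)$. If $S \neq 0$, the image of $\psi_v \otimes S + \theta_v \otimes S'$ in $H^1(K_v,E)$ is nonzero.
\end{lemma}
\begin{proof}
The field $N = M(n^{-1}E(L))$ is finite and Galois over $K$. By the Chebotarev density theorem, infinitely many $v \notin \Sigma_0$ have an extension whose Frobenius in $\Gal(N/K)$ is $\sigma|_N$. Such a $v$ splits completely in $M$, and the chosen extension embeds $M$ in $K_v$. Thus
\[ H^1(K_v,E[n]) = \Hom(G_{K_v},\Z/n\Z) \otimes E[n]. \]
Let $\theta_v$ be the unramified character sending Frobenius to $1$, so that $\delta z = \theta_v \otimes c_{\sigma}(z)$. Let $\psi_v$ be the Kummer character of a uniformizer. The class $\psi_v \otimes S + \theta_v \otimes S'$ is ramified if $S \neq 0$, which gives the last assertion.

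The cup product $\psi_v \cup \theta_v$ has order $n$. After multiplying $\psi_v$ by a unit, we may therefore assume that $\langle \psi_v \otimes S,\theta_v \otimes S'\rangle_n$ has invariant $\epsilon\det(S,S')$. To get (\ref{localform}) it remains to see that $\Delta_n(\chi \otimes S) = 0$ for every character $\chi$.

Since the Weil pairing is alternating, $2\Delta_n(\chi \otimes S) = \langle \chi \otimes S,\chi \otimes S\rangle_n = 0$. This suffices for odd $p$. If $p=2$, then $E[2n]$ and $\mu_{2n}$ are rational over $K_v$. By Kummer theory $\chi$ lifts to a character $\chi'$ with values in $\Z/2n\Z$. Choose $U \in E[2n]$ with $2U = S$. Then (O2) gives $\Delta_n(\chi \otimes S) = 2\Delta_{2n}(\chi' \otimes U)$, which is zero by the same computation at level $2n$.
\end{proof}

\noindent
We call such a $v$, with its chosen extension, an \emph{auxiliary place of type} $(\sigma,\epsilon)$.

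\begin{lemma}\label{global}
Let $\Sigma \supset \Sigma_0$ be a finite set of places, $\Sigma' \subset \Sigma$ a set of auxiliary places, and $T \in E[n]$. For $v \in \Sigma'$ let $\chi_v: G_{K_v} \ra \Z/n\Z$ be a character. Then there are a class $\xi \in H^1(K,E[n])$ and a place $v' \notin \Sigma$ such that $\xi$ equals $\chi_v \otimes T$ at each $v \in \Sigma'$, is zero at the other places of $\Sigma$, and is unramified outside $\Sigma \cup \{v'\}$.
\end{lemma}
\begin{proof}
Let $g$ be the id\`ele of $M$ whose component at the chosen place above each $v \in \Sigma'$ is an element with Kummer character $\chi_v$, and whose other components are $1$. Let $\mathcal U$ be the group of id\`eles which are $n$th powers at all places above $\Sigma$ and have valuation divisible by $n$ elsewhere. It is open and contains all $n$th powers, so the quotient of the id\`ele class group by $\mathcal U$ is finite.

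By class field theory and the Chebotarev density theorem, $g$ has the same image in this quotient as a uniformizer $\pi_{w'}$ at some place $w'$ not above $\Sigma$. Write $g = f\pi_{w'}u$ with $f \in M^{\times}$ and $u \in \mathcal U$. The Kummer character $\chi$ of $f$ equals $\chi_v$ at the chosen place above each $v \in \Sigma'$. It is zero at all other places above $\Sigma$, and it is unramified at all remaining places except $w'$.

Take $\xi = \cores_{M/K}(\chi \otimes T)$, and let $v'$ be the place below $w'$. The localization of $\xi$ at a place $v$ is the sum of the local corestrictions from the places above $v$. Since $M/K$ is split at $\Sigma'$ and unramified outside $\Sigma$, the class $\xi$ has the required properties.
\end{proof}

\noindent
All of our existence results come from the next proposition.

\begin{prop}\label{realize}
Let $H$ be killed by $n$, and let $\QQ$ be a system of forms in $s$ variables. Let $\kappa: E(L) \ra (\Z/n\Z)^s$ be a homomorphism whose restriction to $E(K)$ is surjective. Suppose that each $Q \in \QQ$ can be written as $\sum_{i=1}^t a_i(b_i+\ell_i)$ with $t \leq 2$, in such a way that some $\sigma_Q \in G_M$ satisfies
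\begin{equation}\label{kummer}
\det\bigl(T_i,c_{\sigma_Q}(z)\bigr) = \ell_i(\kappa(z)) \qquad (1 \leq i \leq t,\ z \in E(L)).
\end{equation}
Then $D_{\QQ}$ is realized on $E/K$ by classes which are locally trivial at $\Sigma_0$, and whose restrictions to $L$ realize $D_{\QQ}$ on $E/L$.
\end{prop}
\begin{proof}
Step 1: The local data. Embed $H$ in $V = (\Z/n\Z)^r$ and extend all the characters $a_i,b_i$ to $V$. This does not change $D_{\QQ}$ on $H$, so we may assume $H=V$, and we view characters as maps to $\Z/n\Z$. To $Q \in \QQ$ attach the triple $(A,A',\sigma_Q)$, where $A,A': V \ra E[n]$ are
\[ A = a_1T_1 + a_2T_2, \qquad A' = b_1T_2 - b_2T_1, \]
and $a_i=b_i=0$ for $i>t$. By (\ref{kummer}),
\begin{equation}\label{expand}
\det\bigl(Ay,\,mA'y + c_{\sigma_Q}(z)\bigr) = \sum_{i=1}^t a_i(y)\bigl(m\,b_i(y) + \ell_i(\kappa(z))\bigr).
\end{equation}
To control periods, add the $r$ triples $(y \mapsto y_jT_1,\,0,\,1)$, for which the corresponding determinant is zero.

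For each triple $(A,A',\sigma)$ choose two auxiliary places, of types $(\sigma,1)$ and $(\sigma,-1)$, with all the chosen places distinct. Call the resulting set $\Sigma'$. At both places attached to the triple, put
\[ \varphi_v(y) = \psi_v \otimes Ay + \theta_v \otimes A'y . \]
By (\ref{localform}), the contributions of the two places cancel:
\begin{equation}\label{cancel}
\sum_{v \in \Sigma'} \Delta_v(\varphi_v(y) + \delta z) = 0 \qquad (y \in V,\ z \in E(K)).
\end{equation}

\smallskip\noindent
Step 2: Globalization. We claim that there is a homomorphism $\varphi: V \ra H^1(K,E[n])$ which localizes to $\varphi_v$ at $v \in \Sigma'$ and to zero at $v \in \Sigma_0$, and which satisfies
\begin{equation}\label{vanish}
\Delta_v(\varphi(y) + \delta z) = 0 \qquad (v \notin \Sigma',\ y \in V,\ z \in E(K)).
\end{equation}
The proof applies to any family of triples. Let $\pi_1,\pi_2$ be the projections of $E[n]$ onto the subgroups generated by $T_1$ and $T_2$. Replace $V$ by $V \oplus V$, each $A$ by $(y,y') \mapsto \pi_1Ay + \pi_2Ay'$, and each $A'$ likewise. Formula (\ref{cancel}) still holds, and a solution of the new problem restricts on the diagonal to a solution of the old one. So we may assume that $V$ has a basis $u_1,\ldots,u_h$ such that, for each $j$, the classes $\varphi_v(u_j)$ have the shape $\chi_v \otimes T$ with $T$ independent of $v$.

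Apply Lemma \ref{global} successively to get classes $\xi_1,\ldots,\xi_h$ and places $v_1,\ldots,v_h$, where $\xi_j$
\begin{itemize}
\item equals $\varphi_v(u_j)$ at each $v \in \Sigma'$,
\item is zero at $\Sigma_0 \cup \{v_1,\ldots,v_{j-1}\}$,
\item is unramified at all other places except $v_j$.
\end{itemize}
Put $\varphi(u_j) = \xi_j$. We prove (\ref{vanish}) for $y$ in the span of $u_1,\ldots,u_j$ by induction on $j$, the case $j=0$ being (O1). At the places of $\Sigma_0 \cup \{v_1,\ldots,v_{j-1}\}$ the class $\xi_j$ is zero, so the inductive hypothesis applies. At every other $v \notin \Sigma' \cup \{v_j\}$ the class $\varphi(y)+\delta z$ is unramified, so $\Delta_v$ vanishes on it. The invariants at $\Sigma'$ sum to zero by (\ref{cancel}). The reciprocity law in $\Br(K)$ now forces the invariant at $v_j$ to vanish too. This proves the claim, and we return to the original $V$.

\smallskip\noindent
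Step 3: The indices. Let $\iota$ be the composite of $\varphi$ with $H^1(K,E[n]) \ra H^1(K,E)$. If $x \neq 0$, then $Ax \neq 0$ for one of the added triples. By Lemma \ref{local}, $\iota x$ is nonzero at some $v \in \Sigma'$. Since $L$ embeds in $K_v$, the map $\iota$ is injective and remains so over $L$.

Write $x = ky$, where $y$ has order $n$ and $k \mid n$. By Lemma \ref{multiples}, $D(\iota x)$ is the least $m \geq 1$ such that
\begin{equation}\label{brauer}
k\bigl(m\,\Delta_n(\varphi(y)) + \langle \varphi(y),\delta z\rangle_n\bigr) = 0
\end{equation}
for some $z \in E(K)$. This equation may be tested locally. By (\ref{vanish}) it holds outside $\Sigma'$, and by (\ref{localform}) it holds at the places of the added triples. At the two places attached to $Q$, the invariant of its left side is $\pm Q(x;m,\kappa(z))$. This follows from (\ref{localform}) and (\ref{expand}), because $a_i(x) = ka_i(y)$ and $b_i[x] \equiv b_i(y) \pmod{n/k}$. As $\kappa$ is surjective on $E(K)$, we get $D(\iota x) = D_{\QQ}(x)$.

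Finally, suppose (\ref{brauer}) holds in $\Br(L)$ for some $z \in E(L)$. Using the embeddings $L \subset K_v$ for $v \in \Sigma'$, we again find $Q(x;m,\kappa(z)) = 0$ for all $Q$. Hence $D_{\QQ}(x) \mid m$, and the index does not drop over $L$.
\end{proof}

\noindent
Every nonzero $\iota x$ is locally nontrivial somewhere in $\Sigma'$. Adding $\Sigma'$ to $\Sigma_0$ and repeating, we get infinitely many realizations whose images meet pairwise in zero, even over $L$.

\section{The proofs of Theorems 1, 2 and 3}
\noindent
We keep the notation of Section 3 and put $G = \Gal(M/K)$, $W = E(K)/nE(K)$ and $\rho = \rank E(K)$. For $T \in E[n]$ let
\[ X_T = \{\, z \mapsto \det(T,c_{\sigma}(z)) \ : \ \sigma \in G_M \,\}, \]
a subgroup of $\Hom(W,\Z/n\Z)$. Let $W_0 \subset W$ be the common kernel of the $c_{\sigma}$. By inflation-restriction, $\delta$ embeds $W_0$ in $H^1(G,E[n])$. By duality, $X_{T_1} + X_{T_2} = \Hom(W/W_0,\Z/n\Z)$.

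\begin{lemma}\label{system}
Every admissible function $D$ on $H$ equals $D_{\QQ}$ for a system of forms of length at most one in $\#H$ variables.
\end{lemma}
\begin{proof}
Take a variable $z_y$ for each $y \in H$, and choose integer representatives for all the $b[y]$. Let $\QQ$ consist of the forms
\[ a\Bigl(b - \sum_{y \in H} D(y)\,b[y]\,z_y\Bigr) \quad (a,b \in H^{\vee}), \qquad\quad a\,z_y \quad (y \in H,\ a(y) = 0). \]
Fix $x \in H$. All of these forms vanish at $(x;m,z)$ when $m = D(x)$, $z_x = 1$ and the other $z_y$ are zero. Hence $D_{\QQ}(x) \mid D(x)$.

Conversely, suppose that they all vanish at $(x;m,z)$. The forms of the second kind show that $z_yx$ is killed by every character which kills $y$. So $z_yx$ is a multiple of $y$, and admissibility gives
\[ D(x) \mid z_yD(z_yx) \mid z_yD(y) \qquad (y \in H). \]
Now take the form of the first kind with $a=b$ and $b(x) = 1/\ord(x)$. It gives $m \equiv \sum_y b[y]\,z_yD(y) \pmod{\ord(x)}$. Since $D(x) \mid \ord(x)$, we conclude that $D(x) \mid m$.
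\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
We prove slightly more: if
\begin{equation}\label{bound}
\rho \geq 10 \cdot \#H + 2\log_2[L:K],
\end{equation}
then every admissible function on $H$ has a realization over $K$ which remains one over $L$. We may assume that $H$ is a nonzero $p$-group. Let $n$ be its exponent and put $s = \#H$.

The group $G$ has a generating set with at most $\log_2\#G$ elements, and a cocycle is determined by its values on generators. So $H^1(G,E[n])$, and hence $W_0$, needs at most $2\log_2\#G$ generators. The $\F_p$-vector space $\frac np W$ has dimension at least $\rho$. Therefore $\frac np(W/W_0)$ has dimension at least $\rho - 2\log_2\#G$, and so does $\frac np X_{T_1} + \frac np X_{T_2}$. Exchanging $T_1$ and $T_2$ if necessary, we get
\[ \dim_{\F_p} \tfrac np X_{T_1} \geq \tfrac12\rho - \log_2\#G \geq s . \]
The last inequality follows from (\ref{bound}), since $\#G \leq [L:K](2n)^4$ and $\log_2(2n) \leq n \leq s$.

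Thus there are $\sigma_1,\ldots,\sigma_s \in G_M$ such that the maps $\kappa_j(z) = \det(T_1,c_{\sigma_j}(z))$ are linearly independent modulo $p$ on $E(K)$. Then $\kappa = (\kappa_j): E(L) \ra (\Z/n\Z)^s$ is surjective on $E(K)$. Any form $a(b+\sum_j m_jz_j)$ satisfies (\ref{kummer}) with $\sigma_Q = \prod_j\sigma_j^{m_j}$. Lemma \ref{system} and Proposition \ref{realize} finish the proof.
\end{proof}

\noindent
For Theorems \ref{cyclic} and \ref{rational} we take $L=K$ and need finer Kummer theory, of the kind going back to Bashmakov. We use the following results of Serre \cite[\S\S 4.4--4.5]{Serre} for an elliptic curve over a number field. Let $\Gamma_p$ be $\GL_2(\Z_p)$ if $E$ has no geometric complex multiplication, and $(\mathcal O \otimes \Z_p)^{\times}$ if its geometric endomorphism ring is a quadratic order $\mathcal O$. Then the image of $G_K$ on the Tate module $T_pE$ contains an open subgroup of $\Gamma_p$ for every $p$, and contains $\Gamma_p$ for almost all $p$.

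\begin{lemma}\label{bashmakov}
Let $K$ be a number field. \\
a) There are integers $e_p \geq 0$, zero for almost all $p$, such that for every power $n$ of $p$ one can choose the basis $T_1,T_2$ with $X_{T_1} \supset p^{e_p}\Hom(W,\Z/n\Z)$. \\
b) If $e_p = 0$ and $E[p]$ is absolutely irreducible, then every homomorphism $W \ra E[n]$ is of the form $c_{\sigma}$.
\end{lemma}
\begin{proof}
On $E(K)$ we have $c_{g\sigma g^{-1}} = g \circ c_{\sigma}$ for $g \in G_K$. So the group $\mathcal C$ of all the $c_{\sigma}$ is stable under composition with $G_K$.

a) Choose a scalar $u \neq 1$ in the image of $G_K$ on $T_pE$. Choose $g \in G_K$ and a primitive vector $T \in T_pE$ with $\nu = \det(T,gT) \neq 0$. Let $e_p$ be the $p$-adic valuation of $(u-1)\nu$. By Serre's results these choices are possible, and for almost all $p$ they can be made with $e_p=0$. Let $T_1$ be the image of $T$ in $E[n]$.

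Suppose that $z \in W$ is killed by $X_{T_1}$. For $c \in \mathcal C$ we have $\det(T_1,c(z)) = 0$. Applying this to $g^{-1}c$ gives $\det(gT_1,c(z)) = 0$ as well. By Cramer's rule $\nu c(z) = 0$, so $\nu z \in W_0$. The scalar $u$ is central in $G$, so $u-1$ kills $H^1(G,E[n])$ by Sah's lemma. Hence $p^{e_p}z = 0$, and a) follows by duality.

b) By Burnside's theorem and Nakayama's lemma, the image of $G_K$ spans $\End(E[n])$. So $\mathcal C$ is stable under $\End(E[n])$. Composing with the endomorphisms $S \mapsto \det(T_1,S)S'$ and using a), we see that $\mathcal C$ contains every map $z \mapsto \lambda(z)S'$ with $\lambda \in \Hom(W,\Z/n\Z)$ and $S' \in E[n]$. These maps generate $\Hom(W,E[n])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
a) Let $\eta$ realize the sequence, and let $\alpha$ and $B$ be as in (O3). Then $B$ is a finite $p$-group and a quotient of $E(K)$. By Lemma \ref{multiples}, $d_i$ is the least $d \geq 0$ with $p^{d+i}\alpha \in p^iB$.

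Let $k$ be a break and put $\gamma = p^{d_k+k-1}\alpha$. The values of $d_{k-1}$, $d_k$ and $d_{k+1}$ give, in turn,
\[ \gamma \in p^{k-1}B, \qquad \gamma \notin p^kB, \qquad p\gamma \in p^{k+1}B. \]
Write $p\gamma = p^{k+1}\beta$ with $\beta \in B$. Then $\gamma - p^k\beta$ is a nonzero element of the quotient $(p^{k-1}B)[p]/(p^kB)[p]$. The dimension of this quotient is the number of factors of order exactly $p^k$ in a cyclic decomposition of $B$. So $B$ has such a factor for each break $k$, which proves a).

\smallskip
For b) and c), let $n = p^a$ and $H = \Z/n\Z$, and let $\chi \in H^{\vee}$ satisfy $\chi(1) = 1/n$. Take one variable $z_k$ for each break $k$, and let $\QQ$ consist of
\[ Q_0 = \chi\cdot p^{a-d_0}\chi, \qquad Q_k = \chi\,\bigl(p^{a-k-d_k}\chi + p^{a-k}z_k\bigr) \quad (k \text{ a break}). \]
The exponents are nonnegative because $d_k \leq a-k$. At $x = p^i$ we have $\chi(x) = p^{i-a}$ and $\chi[x] = 1$. Let $m=p^j$ with $j \geq 0$. Then $Q_0$ vanishes if and only if $j \geq d_0-i$, and $Q_k$ vanishes for some $z_k$ if and only if $j \geq \min(d_k,d_k+k-i)$. Thus $D_{\QQ}(p^i) = p^{d_i'}$, where
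\[ d_i' = \max\Bigl\{0,\ d_0-i,\ \max_{k \text{ a break}}\min(d_k,\,d_k+k-i)\Bigr\}. \]

We claim that $d_i' = d_i$. Since the sequence decreases by steps of $0$ or $1$, we have $d_i' \leq d_i$. For the reverse inequality we may assume $d_i>0$. If $d_{i+1} = d_i$, the last $k$ with $d_k = d_i$ is a break, and it gives $d_i' \geq d_i$. If $d_{i+1}<d_i$, let $k \leq i$ be least such that the sequence decreases at every step from $k$ to $i+1$. Then $k$ is zero or a break, and $d_i = d_k+k-i$. So again $d_i' \geq d_i$.

If there are no breaks, Proposition \ref{realize} applies with $s=0$ and $\sigma_{Q_0} = 1$. This proves b).

In case c), the number $s$ of breaks is at most $\rho$, so there is a surjection $\kappa = (\kappa_k): E(K) \ra (\Z/n\Z)^s$. Since $a-k \geq e_p$, Lemma \ref{bashmakov}a) gives $p^{a-k}\kappa_k \in X_{T_1}$. This is condition (\ref{kummer}) for $Q_k$, so Proposition \ref{realize} applies again.

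The last assertion of the theorem follows from a) and c) whenever $e_p = 0$ and $E(K)[p] = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
Assume that $p$ is odd, that $e_p = 0$, and that $E[p]$ is absolutely irreducible. By Serre's results this excludes only finitely many $p$. (In the CM case, complex conjugation acts $\mathcal O$-semilinearly, so it exchanges the two eigenlines of $(\mathcal O/p)^{\times}$.) In particular $E(\Q)[p] = 0$. Choose a complement $\Z^{\rho}$ to the torsion subgroup of $E(\Q)$. It identifies $W$ with $(\Z/n\Z)^{\rho}$, and we let $\kappa$ be the resulting map.

By Lemma \ref{bashmakov}b), every form of length at most two satisfies (\ref{kummer}). So Proposition \ref{realize} realizes all the functions in the statement.

\smallskip
Conversely, let $\iota: H \ra H^1(\Q,E)$ be injective. We first attach a form $Q_v$ to each place $v$. Choose a basis $h_1,\ldots,h_r$ of $H$, of orders $n_1 \geq \cdots \geq n_r$. Let $h_i^{\vee}$ be the character which sends $h_i$ to $1/n_i$ and the other $h_j$ to zero. Lift $\iota h_i$ to $\xi_i \in H^1(\Q,E[n_i])$.

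If $x = \sum x_ih_i$ has order $P$, then $n_i \mid x_iP$, and $\xi(x) = \sum (x_i)_*\xi_i \in H^1(\Q,E[P])$ lifts $\iota x$. By (O1), (O2) and the compatibility of the Weil pairings at different levels,
\[ \Delta_P(\xi(x)) = \sum_i x_i\frac{x_iP}{n_i}\,\Delta_{n_i}(\xi_i) + \sum_{i<j} x_j\frac{x_iP}{n_i}\,\bigl\langle (n_i/n_j)_*\xi_i,\ \xi_j\bigr\rangle_{n_j}. \]
Write the invariants at $v$ of the Brauer classes on the right as $c_{ii}/n_i$ and $c_{ij}/n_j$. Write the invariant at $v$ of the Tate pairing of $\iota h_i$ with $z \in \Z^{\rho}$ as $\ell_i(z)/n_i$, where $\ell_i$ is an integral linear form. Put
\[ Q_v = \sum_{i \leq j} c_{ij}\,h_i^{\vee}h_j^{\vee} + \sum_i h_i^{\vee}\ell_i \in \Phi(H). \]
Since $h_j^{\vee}(x) = x_j/n_j$ and $h_i^{\vee}[x] = x_iP/n_i$, we have
\begin{equation}\label{Qv}
Q_v(x;m,z) = \inv_v\bigl(m\,\Delta_P(\xi(x)) + \langle \xi(x),\delta_Pz\rangle_P\bigr).
\end{equation}
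By reciprocity, a class in $\Br(\Q)$ is zero as soon as its invariants at all $v \neq p$ are zero. So (O3) gives $D(\iota x) = D_{\QQ}(x)$ for the system $\QQ = \{Q_v : v \neq p\}$.

It remains to show that $Q_v$ has length at most two for $v \neq p$. For finite $v \neq p$, Tate duality \cite[Cor. I.3.4]{Milne} shows that $H^1(\Q_v,E)[p^{\infty}]$ is dual to $E(\Q_v)[p^{\infty}]$, so it needs at most two generators. For $v = \infty$ it is zero. Hence the subgroup $H_0$ of those $x$ with $\iota x$ trivial at $v$ is the common kernel of two characters $a_1,a_2 \in H^{\vee}$. By (\ref{Qv}) and (O1), the image of $Q_v$ in $\Phi(H_0)$ takes only the value zero.

A form which takes only the value zero is itself zero. Indeed, write it in terms of a basis as above. Evaluating at $(h_i;1,0)$ and $(h_i;0,z)$ shows that $c_{ii}$ and $\ell_i$ are divisible by $n_i$. Evaluating at $((n_i/n_j)h_i + h_j;1,0)$ then shows that $n_j \mid c_{ij}$ for $i<j$.

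So $Q_v$ lies in the kernel of $\Phi(H) \ra \Phi(H_0)$. Now $H_0^{\vee}$ is the quotient of $H^{\vee}$ by the subgroup generated by $a_1$ and $a_2$. This kernel therefore consists of the forms $a_1(b_1+\ell) + a_2(b_2+\ell')$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fields}]
a) The group $E(\overline{K})$ has infinite rank \cite{FJ}, so Theorem \ref{large} applies over some finite extension.

b) Let $F$ be the given field and $\ell$ its characteristic. A separating transcendence basis exhibits $F$ as the function field of a smooth integral variety $X$ over $K = \F_{\ell}(t)$. Choose a closed point of $X$ with separable residue field, and let $L$ be the Galois closure of that field over $K$.

For any genus one curve $C/K$, a line bundle on $C_F$ extends to the regular scheme $C \times X$. It then specializes to a line bundle of the same degree on $C_L$. Hence
\[ I(C_L) \mid I(C_F) \mid I(C). \]
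Ranks of elliptic curves over $\F_{\ell}(t)$ are unbounded \cite{Ulmer}, so some $E/K$ satisfies (\ref{bound}). The proof of Theorem \ref{large} gives a realization with the same indices over $K$ and $L$, and therefore over $F$. It remains injective over $F$, because only the zero class has index one.

c) Theorem \ref{large} shows that (iii) implies (i), and (ii) is a special case of (i). The sequence $(r,r,r-1,r-1,\ldots,1,1,0)$ has $r$ breaks. If it is realized on $E/K$, then $E(K)$ needs at least $r$ generators by Theorem \ref{cyclic}a), so its rank is at least $r-2$. Thus (ii) implies (iii).
\end{proof}

\section{Some closing remarks}
\noindent
Systems with no variables place no condition on $E$. The empty system gives $D=1$, and the system $\{a \cdot a : a \in H^{\vee}\}$ gives $D(x) = \ord(x)$. So, for every elliptic curve over a global field, every finite abelian group embeds in $H^1(K,E)$ with $I=P$ throughout, and also with $I=P^2$ throughout. By Proposition \ref{realize}, the classes can be chosen to keep their periods and indices over any given finite separable extension. For cyclic groups and $D=1$ this is \cite[Theorem 3]{Clark}, without its hypotheses on the Mordell-Weil and Shafarevich-Tate groups.

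\medskip\noindent
The proof of Theorem \ref{rational} works over any number field $K$, provided that $p$ is odd, $e_p=0$, $E[p]$ is absolutely irreducible, and $K$ has only one prime above $p$. The last condition can be dropped when $H$ has two generators, since every form then has length at most two. In general the primes above $p$ may contribute longer forms, and we have not classified the resulting functions. Nor have we determined the exact answer at the finitely many primes excluded from Theorem \ref{rational} and from the last assertion of Theorem \ref{cyclic}, or for periods divisible by the characteristic.

\medskip\noindent
The strongest extension of the theorem of \cite{Clark} in this direction would say that every admissible function is realized over every number field. Theorem \ref{cyclic} shows that this is false if the Jacobian is fixed in advance. If the Jacobian may vary, we neither prove nor disprove it. By Corollary \ref{fields}c), it is equivalent to the unboundedness of the ranks of elliptic curves over $\Q$.

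\end{document}
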